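\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\CN}{\widehat N}

\begin{document}

\title{\bf A Short Proof that Interval Deletion is\\ Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cao and Marx proved that one can decide in $10^k\cdot n^{O(1)}$ time
  whether an $n$-vertex graph is at most $k$ vertex deletions away from
  an interval graph.  We give a short proof of their theorem, with the
  running time $8^k\cdot n^{O(1)}$.  It rests on one extremal choice and
  uses neither modular decompositions nor clique decompositions.
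\end{abstract}

\section{Introduction}

Interval graphs are the intersection graphs of finite families of
intervals on a line.  Given a graph $G$ and an integer $k$, the
\textsc{interval deletion} problem asks whether some $k$ or fewer
vertices can be removed from $G$ so that an interval graph remains.  The
problem is NP-hard \cite{LY}.  A solution has to meet every non-interval
induced subgraph, so a small subgraph of this kind allows us to branch
\cite{Cai}.  The difficulty is that minimal non-interval graphs can be
arbitrarily large: they include all holes and two infinite families of
chordal graphs \cite{LB}.

Cao and Marx \cite{CM} overcame this difficulty with an algorithm that
runs in $10^k\cdot n^{O(1)}$ time.  The purpose of this paper is to give a
simpler proof of their theorem, in the following stronger form.

\begin{theorem}[{\bf Main result}]\label{thm:main}
  On graphs with $n$ vertices, \textsc{interval deletion} can be solved
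  in $8^k\cdot n^{O(1)}$ time.
\end{theorem}

\textbf{Related work.}  After removing the small obstructions, Cao and
Marx \cite{CM} reduce the modules of the graph, analyze how any two holes
interact, and enumerate all minimal hole covers.  They then arrange the
remaining chordal graph along a caterpillar and examine how its leftmost
minimal obstruction can overlap with the others.  A concurrent preprint
of Rafiey \cite{Raf}, later withdrawn, also announced a
single-exponential algorithm.  Cao \cite{Cao16} obtained the running time
$O(8^k\cdot(n+m))$ for graphs with $m$ edges.  His proof passes to prime
graphs by modular decomposition, and shows that a prime graph without
small obstructions has a clique decomposition shaped like a caterpillar
or an ``olive ring.''  Thus the bound in Theorem~\ref{thm:main} is known,
and our polynomial factor is worse than Cao's.  What we contribute is the
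proof.

\textbf{Our techniques.}  The proofs in \cite{CM,Cao16} first determine
the global structure of the graph.  We avoid this step.  Every large
obstruction has a \emph{core}, which is a hole or a long induced path,
and we take a maximal set $K$ of vertices whose common neighborhood $U$
contains a core.  Maximality implies at once that holes are the only
possible obstructions inside $U$.  If there is a hole, then one minimum
cut destroys all holes in its component of $G-K$.  If there is none, then
$G[U]$ is an interval graph, and a suitable cut can be read from any of
its models.  In both cases we justify the cut by replacing one segment of
the model of an optimal solution.  We therefore never have to study how
the obstructions elsewhere in the graph overlap with the chosen one.  The
only outside results used are the list of minimal non-interval graphs
\cite{LB} and the standard algorithms for interval graph recognition
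\cite{BL}, shortest paths, and minimum cuts.

Several ingredients are borrowed.  Branching on a few vertices of an
innermost obstruction and on a minimum separator is the plan of the last
phase of \cite{CM}.  The seven-vertex frame, and the fact that it forces
the position of the shallow terminal in every model, are due to Cao
\cite{Cao13}, who used frames for vertex deletion in \cite{Cao16}.
Separators along a long hole are also exchanged in \cite{CMchordal}.
Three short local arguments adapted from \cite{CM} are marked where they
occur, and are proved in full.

\section{Outline}\label{sec:outline}

A set $Q\subseteq V(G)$ is an \emph{interval deletion set} if $G-Q$ is an
interval graph.  We call a set of vertices a \emph{branching set} if it
meets at least one interval deletion set of minimum size.  Our whole task
is to find, in polynomial time, a branching set of at most eight vertices
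in a given non-interval graph.

\paragraph{PHASE 1: Small obstructions.}  Any set that induces a
non-interval graph is a branching set.  After testing all sets of at most
eight vertices, we may thus assume that $G$ is \emph{prereduced}: each of
its induced subgraphs on at most eight vertices is an interval graph.

\paragraph{PHASE 2: Choosing a cap.}  In a prereduced graph, every
minimal obstruction is a \emph{hole} (an induced cycle of length at least
four) or has the following form; see Figure~\ref{fig:arch}.

\begin{definition}
  An \emph{arch} $(s:c_l,c_r:l,B,r)$ consists of
  \begin{itemize}
  \item an induced path $l\,b_1\dots b_d\,r$ with $d\ge 2$, whose inner
    vertices form the \emph{base} $B$;
  \item a vertex $s$, the \emph{shallow terminal}, that is not on this
    path and has no neighbor on it; and
  \item two equal or adjacent vertices $c_l$ and $c_r$, the
    \emph{centers}, both adjacent to $s$ and to all of $B$, such that
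    $c_l$ is not adjacent to $l$ and $c_r$ is not adjacent to $r$.
  \end{itemize}
  A \emph{core} is the vertex set of a hole of $G$ or the base of an arch
  of $G$.
\end{definition}

Let $\CN(K)$ be the set of vertices adjacent to all vertices of $K$.  It
is disjoint from $K$, and $\CN(\emptyset)=V(G)$.

\begin{definition}
  A \emph{cap} is an inclusion-wise maximal, possibly empty, set
  $K\subseteq V(G)$ such that $\CN(K)$ contains a core.
\end{definition}

When this core is a base, the rest of its arch is not required to lie in
$\CN(K)$.

\begin{theorem}{\bf [Caps]}\label{thm:cap}
  In a prereduced non-interval graph, a cap $K$ and a core contained in
  $\CN(K)$ can be found in polynomial time.
\end{theorem}

\paragraph{PHASE 3: Finding a branching set.}  There are two cases.  In
each of them the branching set consists of at most seven special vertices
and one vertex of a minimum cut.

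\begin{theorem}{\bf [Holes]}\label{thm:holes}
  Given a cap $K$ of a prereduced graph such that $\CN(K)$ contains a
  hole, we can find a branching set of at most eight vertices in
  polynomial time.
\end{theorem}

\begin{theorem}{\bf [Arches]}\label{thm:arches}
  Given a cap $K$ of a prereduced graph such that $\CN(K)$ contains no
  hole, we can find a branching set of at most eight vertices in
  polynomial time.
\end{theorem}

\paragraph{Theorem~\ref{thm:main} (restated).}  On graphs with $n$
vertices, \textsc{interval deletion} can be solved in $8^k\cdot n^{O(1)}$
time.
\begin{proof}
  Accept if $G$ is an interval graph, and otherwise reject if $k=0$.  In
  the remaining case, use the three phases to find a branching set $S$
  with $|S|\le 8$.  Then $(G,k)$ is a yes-instance if and only if
  $(G-v,k-1)$ is one for some $v\in S$, and we recurse on these
  instances.  The search tree has $O(8^k)$ nodes, each of which takes
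  polynomial time.
\end{proof}

Section~\ref{sec:pre} collects basic facts.  Sections~\ref{sec:caps},
\ref{sec:holes}, and \ref{sec:arches} prove Theorems~\ref{thm:cap},
\ref{thm:holes}, and \ref{thm:arches}, in this order, and
Section~\ref{sec:remarks} contains a few final comments.

\begin{figure}[t]
  \centering\small
  \begin{tikzpicture}[scale=.5,v/.style={circle,fill,inner sep=1.4pt}]
    \node[v,label=below:$l$] (l) at (-4.5,0) {};
    \node[v,label=below:$b_1$] (b1) at (-3,0) {};
    \node[v] (b2) at (-1.5,0) {};
    \node[v] (b3) at (1.5,0) {};
    \node[v,label=below:$b_d$] (b4) at (3,0) {};
    \node[v,label=below:$r$] (r) at (4.5,0) {};
    \node[v,label=above left:$c_r$] (cr) at (-1,2.2) {};
    \node[v,label=above right:$c_l$] (cl) at (1,2.2) {};
    \node[v,label=above:$s$] (s) at (0,3.5) {};
    \draw (l)--(b1)--(b2) (b3)--(b4)--(r) (cr)--(s)--(cl)--(cr);
    \draw[dotted,thick] (b2)--(b3);
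    \foreach \i in {1,2,3,4} {\draw (cr)--(b\i)--(cl);}
    \draw[dashed] (l)--(cr) (r)--(cl);
  \end{tikzpicture}
  \qquad
  \begin{tikzpicture}[scale=.5]
    \fill[gray!20] (-2.6,-.8) rectangle (2.6,3.6);
    \node at (0,3) {window};
    \draw[thick] (-5,0)--node[below]{$a'$}(-3.3,0);
    \draw[thick] (-4,1)--node[above]{$a$}(-1.7,1);
    \draw[thick] (-.7,1)--node[above]{$v$}(.7,1);
    \draw[thick] (1.7,1)--node[above]{$b$}(4,1);
    \draw[thick] (3.3,0)--node[below]{$b'$}(5,0);
  \end{tikzpicture}
  \caption{Left: an arch with distinct centers; the two dashed edges are
    optional.  Right: the positions forced by Lemma~\ref{lem:window}.}
  \label{fig:arch}
\end{figure}

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple.  We write $u\sim v$ for adjacency, and
$N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods in $G$.  Paths
and holes are identified with their vertex sets.  A \emph{model} $I$ of an
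interval graph gives each vertex $v$ a closed interval $I_v$ of positive
length, so that distinct vertices are adjacent exactly when their
intervals meet.  In polynomial time one can find a model or report that
there is none \cite{BL}.  We say that $v$ lies \emph{between} $a$ and $b$
if $I_a,I_v,I_b$ are pairwise disjoint and $I_v$ is the middle one.

\begin{proposition}\label{prop:basic}
  The following hold in every model.
  \begin{enumerate}
  \item[(1)] Pairwise intersecting intervals have a common point, and
    their intersection is the intersection of at most two of them.
  \item[(2)] If $v$ lies between $a$ and $b$, then every $a$-$b$ path
    meets $N[v]$.
  \item[(3)] If $v_1\dots v_5$ is an induced path, then $v_3$ lies
    between $v_1$ and $v_5$.  Hence $I_{v_3}\subseteq I_c$ for every
    common neighbor $c$ of $v_1$ and $v_5$.
  \end{enumerate}
\end{proposition}
\begin{proof}
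  For (1), take an interval that starts last and one that ends first.
  For (2), the union of the intervals of a path is an interval.  For (3),
  one of $v_1,v_3,v_5$ lies between the other two, and by (2) it is
  neither $v_1$ nor $v_5$.
\end{proof}

By (2), an interval graph has no \emph{asteroidal triple}, that is, no
three vertices of which any two are joined by a path avoiding the closed
neighborhood of the third.

\begin{theorem}[Lekkerkerker and Boland \cite{LB}]\label{thm:LB}
  The minimal non-interval graphs are the holes, two graphs on seven
  vertices (the long claw, obtained by subdividing each edge of $K_{1,3}$
  once, and the whipping top), and the graphs obtained from a path
  $l\,b_1\dots b_d\,r$ and an isolated vertex $s$ by adding either
  \begin{enumerate}
  \item[$(\dag)$] one vertex, adjacent exactly to $s,b_1,\dots,b_d$,
    where $d\ge 2$; or
  \item[$(\ddag)$] two adjacent vertices, both adjacent to
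    $s,b_1,\dots,b_d$, one also to $l$ but not $r$, and the other also to
    $r$ but not $l$, where $d\ge 1$.
  \end{enumerate}
\end{theorem}

\section{Cores and caps}\label{sec:caps}

From now on $G$ is a prereduced non-interval graph.

\begin{proposition}\label{prop:cores}
  Every non-interval induced subgraph of $G$ contains a hole or an arch.
  Every hole of $G$ has at least nine vertices, and every base has at
  least four.
\end{proposition}
\begin{proof}
  The graphs of Theorem~\ref{thm:LB} with more than eight vertices are
  holes or arches.  Holes are not interval graphs.  Neither are arches,
  because the paths
  \begin{equation}\label{eq:at}
    l\,b_1\dots b_d\,r,\qquad s\,c_l\,b_d\,r,\qquad s\,c_r\,b_1\,l
  \end{equation}
  make $\{s,l,r\}$ an asteroidal triple.  So holes and arches have at
  least nine vertices, and at most five vertices of an arch are outside
  its base.
\end{proof}

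The next lemma is all that we need to know about caps.

\begin{lemma}\label{lem:cap}
  Let $K$ be a cap and $U=\CN(K)$.
  \begin{enumerate}
  \item[(1)] If $P\subseteq U$ is a core, then $\CN(P)=K$.  In
    particular, an arch with its base in $U$ has its centers in $K$.
  \item[(2)] Every induced subgraph of $G[U]$ without holes is an
    interval graph.
  \item[(3)] $K$ is a clique.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $v\in\CN(P)$, then $P\subseteq\CN(K\cup\{v\})$, so $v\in K$ by
  maximality.  This gives (1).  Consequently no arch lies entirely in
  $U$, and (2) follows from Proposition~\ref{prop:cores}.  Two
  nonadjacent vertices of $K$ would form a $4$-hole with two nonadjacent
  vertices of a core in $U$, which gives (3).
\end{proof}

\paragraph{Theorem~\ref{thm:cap} (restated).}  In a prereduced
non-interval graph, a cap $K$ and a core contained in $\CN(K)$ can be
found in polynomial time.
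\begin{proof}
  By Proposition~\ref{prop:cores}, $\CN(\emptyset)$ contains a core.
  Start with $K=\emptyset$, and add vertices one at a time as long as
  $\CN(K)$ still contains a core.  As $\CN(K)$ only shrinks when $K$
  grows, we end with a cap.

  It remains to explain how to search a set $A$ for a core.  For each
  induced path $u\,v\,u'$ in $A$, look for a shortest $u$-$u'$ path with
  inner vertices in $A\setminus N[v]$.  This finds a shortest hole in
  $A$, if there is one.  For each tuple $(s,c_l,c_r,l,b,b',r)$ with
  $b,b'\in A$, look for a shortest $b$-$b'$ path with inner vertices in
  $(A\cap N(c_l)\cap N(c_r))\setminus N[\{s,l,r\}]$, and test whether it
  completes the tuple to an arch.  The test succeeds whenever the tuple
  comes from an arch whose base lies in $A$ and has ends $b$ and $b'$.
\end{proof}

In the next two sections we fix a cap $K$ and write $U=\CN(K)$.

\section{Long holes}\label{sec:holes}

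This section proves Theorem~\ref{thm:holes}.  We show that a hole in $U$
dominates its component of $G-K$, and deduce that one cut meets all the
holes of that component.  The vertices $h_i$ of a hole $H$ are indexed
cyclically.  The first lemma adapts an argument from
\cite[Section~6]{CM}.

\begin{lemma}\label{lem:component}
  For every hole $H\subseteq U$, the set $N[H]\setminus K$ is contained
  in $U$ and is the vertex set of a component of $G-K$.
\end{lemma}
\begin{proof}
  The set is connected, so it suffices to show that each
  $x\in N(H)\setminus K$ belongs to $U$ and has no neighbor outside
  $N[H]$.  By Lemma~\ref{lem:cap}(1), $x$ has a non-neighbor on $H$.
  Choose the indices so that $x$ is adjacent to $h_1,\dots,h_j$, where
  $j\ge1$, but not to $h_0$ or $h_{j+1}$.  For any $c\in K$,
  Proposition~\ref{prop:basic}(3) gives $I_{h_1}\subseteq I_c$ in a model
  of the seven vertices $h_{-1},\dots,h_3,x,c$, and so $x\sim c$.  Thus
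  $x\in U$.

  Suppose that $x$ has a neighbor $y\notin N[H]$.  As there are no holes
  of length four or five, $x$ is adjacent to none of $h_{-1}$, $h_{-2}$,
  and $h_{j+2}$.  In particular $j\le |H|-3$, so the path
  $h_0\dots h_{j+1}$ is induced.  If $j=1$, then $h_{-1},\dots,h_3,x,y$
  induce a long claw.  If $j\ge2$, then
  $(y:x,x:h_0,\{h_1,\dots,h_j\},h_{j+1})$ is an arch with its base in $U$
  and its center outside $K$.  Both are impossible.
\end{proof}

Let $H$ be a shortest hole in $U$, and put
\[
  C=N[H]\setminus K,\qquad D=C\setminus N[h_0].
\]
By Lemma~\ref{lem:component}, $C\subseteq U$, and every hole
$H'\subseteq C$ satisfies
\begin{equation}\label{eq:dominate}
  C\subseteq N[H'].
\end{equation}
In this section, a \emph{cut} is a subset of $D\setminus\{h_{-3},h_3\}$
that meets every $h_{-3}$-$h_3$ path of $G[D]$.

\begin{lemma}\label{lem:holecut}
  Every cut meets every hole $H'\subseteq C$.
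\end{lemma}
\begin{proof}
  It is enough to show that $H'\cap D$ meets both $N[h_3]$ and
  $N[h_{-3}]$ and is connected.

  By \eqref{eq:dominate}, there is a vertex $x\in H'\cap N[h_3]$.  Suppose
  that $x\in N[h_0]$.  Then $x\notin H$, and by Lemma~\ref{lem:cap}(1),
  $x$ has a non-neighbor on one of the two $h_0$-$h_3$ paths of $H$.
  Since $x$ is adjacent to both ends of this path, it forms a hole with
  a subpath of it.  That hole lies in $U$ and omits the inner vertices of
  the other path, of which there are at least two.  So it is shorter than
  $H$, a contradiction.  Hence $x\in D$.  The same argument applies to
  $h_{-3}$.

  Suppose that $H'\cap D=H'\setminus N[h_0]$ has distinct components
  $R_1$ and $R_2$; then $h_0\notin H'$.  Each path $R_i$, its two
  neighbors on $H'$, and $h_0$ form a hole $H_i\subseteq C$.  As
  $|H_2|\ge9$, the path $R_2$ has an inner vertex.  This vertex is not in
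  $N[H_1]$, contrary to \eqref{eq:dominate}.
\end{proof}

\paragraph{Theorem~\ref{thm:holes} (restated).}  Given a cap $K$ of a
prereduced graph such that $\CN(K)$ contains a hole, we can find a
branching set of at most eight vertices in polynomial time.
\begin{proof}
  Compute $H$ and a minimum cut $X$.  It meets $H$, so it is not empty.
  Return $F=\{h_{-3},\dots,h_3\}$ together with one vertex of $X$.

  Let $Q$ be a minimum interval deletion set.  We may assume
  $Q\cap F=\emptyset$.  In a model $I$ of $G-Q$, the vertex $h_0$ lies
  between $h_{-2}$ and $h_2$, so these two vertices are not connected in
  $G[D]-Q$.  Hence $Q\cap D$ is a cut, and $Q'=(Q\setminus C)\cup X$ is no
  larger than $Q$.

  By Lemmas~\ref{lem:holecut} and \ref{lem:cap}(2), $G[C\setminus X]$ is
  an interval graph.  The neighbors outside $C$ of any vertex of $C$ are
  exactly the vertices of $K$.  The interval $I_{h_0}$ is contained in
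  $I_c$ for all $c\in K\setminus Q$ by Proposition~\ref{prop:basic}(3),
  and it meets no interval of a vertex outside $C\cup K$.  So we obtain a
  model of $G-Q'$ by erasing the intervals of $C$ and drawing a model of
  $G[C\setminus X]$ inside the former interval of $h_0$.  Thus $Q'$ is a
  minimum interval deletion set, and it contains $X$.
\end{proof}

\section{Long arches}\label{sec:arches}

This section proves Theorem~\ref{thm:arches}, so we assume that $U$
contains no hole.  Then $G[U]$ is an interval graph by
Lemma~\ref{lem:cap}(2), and every core in $U$ is a base.  Let
$O=V(G)\setminus(K\cup U)$.  A \emph{boundary vertex} is a vertex of $U$
with a neighbor in $O$.

\begin{proposition}\label{prop:ends}
  The ends of any base in $U$ are nonadjacent boundary vertices.
\end{proposition}
\begin{proof}
  Let $(s:c_l,c_r:l,B,r)$ be an arch with $B\subseteq U$.  We have
  $l\notin K$ because $l\not\sim b_d$, and $l\notin U$ because
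  $l\not\sim c_l$ and $c_l\in K$.  So $l\in O$, and likewise $r\in O$.
  The ends are nonadjacent since $d\ge4$.
\end{proof}

In particular, $O\ne\emptyset$.  By definition, every vertex of $O$ has a
non-neighbor in the clique $K$.  Fix an inclusion-wise minimal set
$Z\subseteq K$ in which every vertex of $O$ has a non-neighbor.

\begin{proposition}\label{prop:Z}
  $1\le|Z|\le2$.
\end{proposition}
\begin{proof}
  As $O$ is not empty, neither is $Z$.  Suppose that $z_1,z_2,z_3\in Z$
  are distinct.  By minimality, there are vertices $x_i\in O$ such that
  $z_i$ is the only non-neighbor of $x_i$ in $Z$.  In a model of these
  six vertices we may assume $I_{z_1}\cap I_{z_2}\subseteq I_{z_3}$, by
  Proposition~\ref{prop:basic}(1).  But $I_{x_3}$ meets
  $I_{z_1}\cap I_{z_2}$, so $x_3\sim z_3$, a contradiction.
\end{proof}

In a model $I$ of an induced subgraph containing $Z$, we call
$\bigcap_{z\in Z}I_z$ the \emph{window}.  The intervals of vertices in
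$K\cup U$ meet the window by Proposition~\ref{prop:basic}(1), and those of
vertices in $O$ miss it by the choice of $Z$.

\begin{lemma}\label{lem:window}
  Let $a$ and $b$ be distinct nonadjacent boundary vertices, with
  neighbors $a'\in O$ and $b'\in O$ respectively.  In any model $I$ of an
  induced subgraph containing $Z\cup\{a,b,a',b'\}$,
  \begin{enumerate}
  \item[(1)] $I_{a'}$ and $I_{b'}$ are on opposite sides of the window;
    and
  \item[(2)] each vertex $v\in U\setminus N[\{a,b\}]$ of the subgraph lies
    between $a$ and $b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The interval $I_a$ meets both the window and $I_{a'}$, so it contains
  the end of the window that faces $I_{a'}$.  Similarly, $I_b$ contains
  the end that faces $I_{b'}$.  These ends differ because $I_a$ and $I_b$
  are disjoint, which proves (1).  Since $I_v$ meets the window and
  misses $I_a$ and $I_b$, we get (2).
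\end{proof}

\begin{corollary}\label{cor:three}
  No three boundary vertices are pairwise nonadjacent.
\end{corollary}
\begin{proof}
  Take three such vertices, a neighbor in $O$ of each, and $Z$.  These
  are at most eight vertices, so they have a model.  In it, the three
  neighbors would be pairwise on opposite sides of the window.
\end{proof}

Next we locate a stretch of $G[U]$ that has no neighbor in $O$.  The
first two steps of the proof adapt \cite[Lemmas~5.1 and 5.2]{CM}.

\begin{lemma}\label{lem:gap}
  In polynomial time we can find a model $J$ of $G[U]$, a vertex
  $s\in U$, and distinct nonadjacent boundary vertices $a,b$ such that
  the open gap $g$ between $J_a$ and $J_b$ has the following properties.
  \begin{enumerate}
  \item[(1)] No interval of a boundary vertex meets $g$.
  \item[(2)] No interval of a vertex in $N[s]\cap U$ meets the closure of
    $g$.
  \end{enumerate}
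\end{lemma}
\begin{proof}
  Find an arch $(s:c_l,c_r:l,B,r)$ with $B\subseteq U$ as in
  Section~\ref{sec:caps}.  If some $c\in K$ were not adjacent to $s$, then
  replacing the first path of \eqref{eq:at} by $l\,b_1\,c\,b_d\,r$ would
  give an asteroidal triple in a subgraph on at most eight vertices.
  Hence $s\in U$.

  Take any model $J$ of $G[U]$.  The union of the intervals of $B$ is an
  interval that misses $J_s$.  After reflecting the model and reversing
  the arch if necessary, $J_s$ is to the left of this union and $J_{b_1}$
  is to the left of $J_{b_d}$.  Let $\alpha$ be the right end of $J_{b_1}$
  and $\beta$ the left end of $J_{b_d}$.  The path $b_3\dots b_d$ avoids
  $N[b_1]$, so it lies to the right of $\alpha$, and therefore
  $\alpha\in J_{b_2}$.

  We claim that no interval of a vertex $x\in N[s]\cap U$ meets
  $[\alpha,\beta]$.  Otherwise $x\sim s$ and $\alpha\in J_x$, so $x$ is
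  adjacent to $b_1$ and $b_2$.  By Lemma~\ref{lem:cap}(1), $x$ has a
  non-neighbor in $B$; let $b_{j+1}$ be the first one.  As $c_l\in K$ is
  adjacent to $x$, we get the arch
  $(s:c_l,x:l,\{b_1,\dots,b_j\},b_{j+1})$.  Its base is in $U$ and its
  center $x$ is not in $K$, a contradiction.

  Suppose that the intervals of boundary vertices cover $[\alpha,\beta]$.
  Then the boundary vertices whose intervals meet $[\alpha,\beta]$ induce
  a connected graph.  This graph contains the nonadjacent vertices $b_1$
  and $b_d$, so it has an induced path $u_1u_2u_3$.  By the claim, this
  path avoids $N[s]$.  Take the path, a neighbor in $O$ of each of its
  ends, $s$, and $Z$.  These are at most eight vertices.  In a model of
  them $s$ lies between $u_1$ and $u_3$ by Lemma~\ref{lem:window}(2),
  contrary to Proposition~\ref{prop:basic}(2).

  So there is a maximal nonempty subinterval $g$ of $[\alpha,\beta]$ that
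  meets no interval of a boundary vertex.  Since $b_1$ and $b_d$ are
  boundary vertices, $g$ is the open gap between the intervals of two
  boundary vertices $a$ and $b$.  Property (2) follows from the claim.
\end{proof}

Fix these $J,s,a,b,g$, and fix neighbors $a',b'\in O$ of $a,b$
respectively.  The \emph{frame} is the set
\[
  F=Z\cup\{s,a,b,a',b'\},
\]
which has at most seven vertices.  In this section, a \emph{cut} is a set
of the form $X_p=\{v\in U: p\in J_v\}$ with $p\in g$.  There are $O(n)$
different cuts, and none of them contains a boundary vertex.

\begin{lemma}\label{lem:cuts}
  Every cut meets every core in $U$.  Every interval deletion set $Q$
  disjoint from $F$ contains a cut.
\end{lemma}
\begin{proof}
  A base in $U$ that avoids $X_p$ lies entirely on one side of $p$ in $J$,
  and one of $a,b$ lies entirely on the other side.  That vertex and the
  two ends of the base are pairwise nonadjacent boundary vertices,
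  contrary to Corollary~\ref{cor:three}.

  If $Q$ contains no cut, then the intervals of $U\setminus Q$ cover $g$.
  Hence $G-Q$ has an $a$-$b$ path in $U$ all of whose intervals meet the
  closure of $g$.  This path avoids $N[s]$ by Lemma~\ref{lem:gap}(2).
  But in a model of $G-Q$, the vertex $s$ lies between $a$ and $b$ by
  Lemma~\ref{lem:window}(2), contrary to Proposition~\ref{prop:basic}(2).
\end{proof}

It remains to show that any cut can take the place of any other.

\begin{lemma}\label{lem:exchange}
  Let $Q$ be an interval deletion set disjoint from $F$, and let $X$ and
  $Y$ be cuts.  Then $Q'=(Q\setminus Y)\cup X$ is an interval deletion
  set.
\end{lemma}
\begin{proof}
  The vertex set of $G-Q'$ is the union of $O\setminus Q$ and
  $M=(K\cup U)\setminus Q'$.  We have $Z\cup\{a,b\}\subseteq M$.  The
  vertices of $M\cap Q$ belong to $Y$, so they have no neighbor in $O$.

  Take a model $I$ of $G-Q$.  By Lemma~\ref{lem:window}(1), we may assume
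  that $I_{a'}$ is to the left of the window and $I_{b'}$ is to its right.
  Among the vertices of $O\setminus Q$ to the left of the window, let $x$
  be one whose interval ends last, say at $\xi$.  Among those to the
  right, let $y$ be one whose interval starts first, say at $\eta$.  No
  interval of $O\setminus Q$ meets $(\xi,\eta)$.  For $v\in M\setminus Q$,
  the interval $I_v$ meets the window, and so
  \begin{equation}\label{eq:ends}
    I_v\cap(\xi,\eta)\ne\emptyset,\qquad
    \xi\in I_v\iff v\sim x,\qquad
    \eta\in I_v\iff v\sim y.
  \end{equation}
  Since $I_a$ reaches $I_{a'}$ and $I_b$ reaches $I_{b'}$, we have
  $a\sim x$ and $b\sim y$.

  We claim that $G'=G[M\cup\{x,y\}]$ is an interval graph.  The neighbors
  of $x$ in $G'$ lie in $M\setminus Q$, so they form a clique by
  \eqref{eq:ends}; the same holds for $y$.  Suppose that $G'$ contains a
  hole or an arch, and let $P$ be its core.  Each vertex of $P$ has two
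  nonadjacent neighbors in $G'$, so $P\subseteq M$.  Each vertex of $P$
  has a non-neighbor among the other vertices of $P$, whereas a vertex of
  $K$ is adjacent to all other vertices of $M$.  Therefore
  $P\subseteq U\setminus X$, contrary to Lemma~\ref{lem:cuts}.  The claim
  now follows from Proposition~\ref{prop:cores}.

  Take a model $I'$ of $G'$.  By Lemma~\ref{lem:window}(1), applied to
  $a,b$ and their neighbors $x,y$, the intervals $I'_x$ and $I'_y$ are on
  opposite sides of the window of $I'$.  After an affine change of
  coordinates, possibly a reflection, $I'_x$ ends at $\xi$ and $I'_y$
  starts at $\eta$.  Every interval of $M$ meets the window, so
  \eqref{eq:ends} holds with $I'$ in place of $I$ for all $v\in M$.

  We now splice the two models.  Each vertex of $O\setminus Q$ keeps its
  interval from $I$.  Each $v\in M$ receives $I'_v\cap[\xi,\eta]$, extended
  to the left end of $I_v$ if $v\sim x$ and to the right end of $I_v$ if
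  $v\sim y$.  By \eqref{eq:ends} for both models, this new interval
  agrees with $I'_v$ on $[\xi,\eta]$; outside $(\xi,\eta)$ it agrees with
  $I_v$ if $v\notin Q$, and has no points if $v\in Q$.  Hence all pairs
  involving a vertex of $O\setminus Q$ are represented correctly.  Pairs
  within $M$ are represented as in $I'$, because two intersecting
  intervals that both meet $[\xi,\eta]$ intersect inside $[\xi,\eta]$.
  We have built a model of $G-Q'$.
\end{proof}

\paragraph{Theorem~\ref{thm:arches} (restated).}  Given a cap $K$ of a
prereduced graph such that $\CN(K)$ contains no hole, we can find a
branching set of at most eight vertices in polynomial time.
\begin{proof}
  Compute the frame $F$ and a smallest cut $X$.  As $U$ contains a core,
  $X$ is not empty by Lemma~\ref{lem:cuts}.  Return $F$ together with one
  vertex of $X$.  If a minimum interval deletion set $Q$ avoids $F$, then
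  it contains a cut $Y$ by Lemma~\ref{lem:cuts}.  Since $|X|\le|Y|$,
  Lemma~\ref{lem:exchange} shows that $(Q\setminus Y)\cup X$ is also a
  minimum interval deletion set, and it contains $X$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The branching set is computed without reference to $k$, and deleting all
of it lowers the optimum by at least one.  Repeating this deletion gives a
polynomial-time $8$-approximation, which was also obtained by Cao
\cite{Cao16}.

The number eight arises twice: as the size of the subgraphs tested in
Phase~1, and as seven special vertices plus a cut in Phase~3.  A better
base for this algorithm would require savings in both places.  We have
made no attempt to reduce the polynomial factor, and it would be
interesting to know whether caps also lead to a simple algorithm with
linear dependence on the size of the graph.

\end{document}
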